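# Free rational curves in characteristic p: a sharp form of Shen's theorem, and sections without Frobenius twist

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shen proved that a freely rationally connected variety admits a finite purely inseparable morphism to a separably rationally connected variety. We extend this to all separably uniruled varieties and give a sharp bound on the height of the morphism. Shen deduced that a family of normal freely rationally connected varieties over a curve has a section after a Frobenius base change. We prove that it has an actual section, that normality is unnecessary, and that freeness can be replaced by a condition on dimensions. It follows that normal projective freely rationally connected varieties have trivial Nori fundamental group scheme.

## 1. Introduction

Let $k$ be algebraically closed of characteristic $p>0$. Varieties are quasi-projective and geometrically integral. Properties of rational curves always refer to the algebraic closure of the ground field.

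A nonconstant map $f:\mathbb P^1\to X^{\rm sm}$ is *free* if $f^*T_X$ is globally generated, and *very free* if $f^*T_X$ is ample. Following [Sh], $X$ is *separably uniruled* if it has a free curve, and *separably rationally connected* (SRC) if it has a very free curve. It is *freely rationally connected* (FRC) if some family of free curves joins two general points. FRC does not imply SRC [Ko, V.5.19]. The *height* of a finite purely inseparable morphism $X\to Y$ is the least $a$ with $k(X)^{p^a}\subset k(Y)$.

### Previous results

**Structure.** Shen's main theorem [Sh, Theorem 1.3] says that an FRC variety has a finite purely inseparable morphism to an SRC variety. It gives no bound on the height. Later work gave conditions under which $X$ itself is SRC [Ti, ST]. For projective globally $F$-regular varieties, Jovinelly, Lehmann and Riedl [JLR] construct a purely inseparable cover carrying very free curves, possibly of positive genus.

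**Sections.** Graber, Harris and Starr [GHS] proved that rationally connected fibrations over complex curves have sections. De Jong and Starr [dJS] proved this in any characteristic when the geometric generic fibre is normal and SRC. For normal FRC fibres, the best result I know is [Sh, Theorem 1.4], which gives a section after a Frobenius base change.

**Fundamental groups.** Normal projective FRC varieties have trivial étale fundamental group [Sh, Corollary 1.5] and finite Nori fundamental group scheme [AB]. For smooth projective SRC varieties, the Nori group scheme is trivial [Bi] and $H^1(X,\mathcal O_X)=0$ [Go].

### New results

A *general free curve* means a general member of any irreducible component of the space of free curves. The degree of a locally closed subvariety of projective space is the degree of its closure.

**Theorem A.** *Let $X\subset\mathbb P^N_k$ be a separably uniruled variety.*

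1. *The rational functions that are constant on all general free curves form the function field of a smooth variety $Z$. Let $\varphi:X^\circ\to Z$ be the induced map, restricted to the open set where it is defined and smooth. Its geometric generic fibre $F$ is an FRC variety of some dimension $m\ge1$. The variety $Z$ is a point if and only if $X$ is FRC.*

2. *Let $\delta$ be such that free curves of degree $\delta$ join two general points of $F$. There is a finite purely inseparable morphism $\pi:X\to Y$ whose height $a$ satisfies*
$$p^a\le \frac{\delta^m}{\deg F},$$
*such that $\varphi$ factors through a morphism $\pi(X^\circ)\to Z$ with SRC geometric generic fibre. If $X$ is normal, or regular in codimension one, then so is $Y$.*

3. *The bound is sharp. For every $p$, every $n\ge3$ and every $a\ge1$, there is a normal projective FRC $n$-fold $X$ with $\delta^n/\deg X=p^a$, such that every finite purely inseparable morphism from $X$ to an SRC variety has height at least $a$.*

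Shen's main theorem is part 2 when $Z$ is a point, without the bound. The bound shows in particular that an FRC $n$-fold is itself SRC whenever $p>\delta^n/\deg X$. Part 1 is a quotient construction of a standard kind (compare [Ko, IV.4]). We prove it because we need separability and freeness in the fibres.

For $f:\mathbb P^1\to X^{\rm sm}$, put $\chi(f)=\deg f^*T_X+\dim X$. This is the expected dimension of $\operatorname{Hom}(\mathbb P^1,X)$ at $f$. Consider the following condition.

> **(E)** Over the algebraic closure, $\operatorname{Hom}(\mathbb P^1,X^{\rm sm})$ has an irreducible component $M$ of the expected dimension such that $(\mathrm{ev}_0,\mathrm{ev}_\infty):M\to X\times X$ is dominant.

Every FRC variety satisfies (E). The condition allows $M$ to be everywhere nonreduced, and it asks for no separability.

**Theorem B.** *Let $K$ be the function field of a curve over $k$. Every projective $K$-variety satisfying* (E) *has a $K$-point. In particular, a proper family over a smooth curve whose geometric generic fibre is FRC has a section.*

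This contains both the theorem of [dJS], for projective fibres, and [Sh, Theorem 1.4]. The proof uses neither, and works unchanged in characteristic zero.

**Corollary C.** *Let $X$ be a normal projective FRC variety over $k$. Every torsor over $X$ under a finite $k$-group scheme is trivial. Consequently $H^1(X,\mathcal O_X)=0$ and $\operatorname{Pic}X$ is torsion-free.*

## 2. Free curves and Shen's foliation

Let $X$ be separably uniruled of dimension $n$. For a free curve $f$, let $\operatorname{Pos}(f)\subset f^*T_X$ be the sum of the summands of positive degree. Let $r=r(X)$ be the largest rank of $\operatorname{Pos}(f)$. Curves attaining this rank are *maximally free*. Thus $X$ is SRC exactly when $r=n$.

We use three standard facts [Ko, II.3, II.7].

* **(F1)** Each component $W$ of the space of free curves is smooth and $\mathrm{PGL}_2$-stable. The maps $\mathbb P^1\times W\to X$ and $\mathrm{ev}_t:W\to X$ are smooth.
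* **(F2)** A general member of $W$ avoids any given closed subset of codimension at least two.
* **(F3)** If $f,g$ are free and $f(\infty)=g(0)=x$, their union deforms to a free curve $f'$.

In (F3), a general such $f'$ satisfies $\operatorname{rk}\operatorname{Pos}(f')\ge\operatorname{rk}\operatorname{Pos}(g)$. Indeed, on the union, twist $T_X$ down by one smooth point of each component. The resulting $H^1$ is $T_xX/(\operatorname{Pos}(f)_\infty+\operatorname{Pos}(g)_0)$, and its dimension bounds $h^1(f'^*T_X(-2))$ by semicontinuity.

Shen [Sh, Propositions 2.2, 2.5, 2.6] constructs a saturated subsheaf $\mathscr D\subset T_X$ of rank $r$, closed under brackets and $p$-th powers. At a general point $x$, its fibre is the fibre of $\operatorname{Pos}(g)$ for every maximally free $g$ through $x$. Let $X_{\mathscr D}\subset X^{\rm sm}$ be the open set where $\mathscr D$ is a subbundle. Its complement in $X^{\rm sm}$ has codimension at least two.

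The functions killed by $\mathscr D$ define a variety $X_1$ and a factorization of the relative Frobenius
$$X\xrightarrow{\ \pi\ }X_1\xrightarrow{\ \rho\ }X^{(1)},\qquad \deg\rho=p^{n-r}.$$
By Ekedahl's theory (see [Sh, Proposition 3.1]), $X_1$ is smooth along $\pi(X_{\mathscr D})$. On that open set there is an exact sequence of vector bundles
$$0\to\mathscr Q\to T_{X_1}\to\rho^*\mathscr D^{(1)}\to0,\qquad \pi^*\mathscr Q\cong T_X/\mathscr D.\tag{1}$$

Shen proves the next lemma for maximally free curves. We need it for all free curves, in order to follow a single family through repeated quotients.

**Lemma 2.1.** *For every free curve $f$ in $X_{\mathscr D}$, there is a free curve $f_1$ in $X_1$ with $\rho\circ f_1=f^{(1)}$.*

*Proof.* Let $L=\det(T_X/\mathscr D)$, a line bundle on $X^{\rm sm}$. For a general maximally free curve $g$, the subbundles $g^*\mathscr D$ and $\operatorname{Pos}(g)$ agree generically, hence everywhere. So $L$ has degree zero on $g$. By deformation, it has degree zero on every maximally free curve.

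Deform $f$ so that it meets a maximally free curve, and smooth the union. The result is maximally free, so additivity of degrees gives $\deg f^*L=0$.

Thus $f^*(T_X/\mathscr D)$ is globally generated of degree zero, hence trivial. A surjection from a globally generated bundle on $\mathbb P^1$ to a trivial bundle splits. Therefore $f^*\mathscr D$ is globally generated.

The map $T_{\mathbb P^1}=\mathcal O(2)\to f^*(T_X/\mathscr D)$ is zero. Hence $d(\pi f)=0$, so $\pi f=f_1\circ\mathrm{Fr}$ for a map $f_1$, and then $\rho f_1=f^{(1)}$. The bundle $f_1^*\mathscr Q$ is trivial because its Frobenius pullback is trivial. By (1), $f_1$ is free. ∎

We can therefore iterate and obtain Shen's *quotient sequence* $X=X_0\to X_1\to X_2\to\cdots$.

**Lemma 2.2.** *If $X$ is defined over an arbitrary field $K$ of characteristic $p$, then so is its quotient sequence. Moreover $\mathcal O_{X_i}=\mathcal O_X\cap K(X_i)$.*

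*Proof.* The space of maximally free curves is smooth over $K$, so its $K^{\rm sep}$-points are dense. Hence the fibre of $\mathscr D$ is defined over $K^{\rm sep}$ at a dense set of $K^{\rm sep}$-points of $X$.

The graph of the corresponding rational section of the Grassmann bundle of $T_X$ thus has dense $K^{\rm sep}$-points, so it is defined over $K^{\rm sep}$. It is canonical, hence Galois invariant. So $\mathscr D$ is defined over $K$.

Now $\mathcal O_{X_1}$ is the kernel of the $K$-linear derivation $\mathcal O_X\to\mathscr D^\vee$. This kernel commutes with field extension. Since $\mathscr D^\vee$ is torsion-free, membership can be tested at the generic point. Iterate. ∎

## 3. Proof of Theorem A

### The bound

The following proposition replaces Shen's study of formal neighbourhoods. It uses the multiplicity estimate familiar from the boundedness of Fano manifolds (Nadel, Campana, Kollár–Miyaoka–Mori; see [Ko, V.2]).

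**Proposition 3.1.** *Let $X\subset\mathbb P^N$ have dimension $n$, and suppose that free curves of degree $\delta$ join two general points. Then for every $i\ge0$,*
$$\prod_{j<i}p^{\,n-r(X_j)}\le\frac{\delta^n}{\deg X}.$$
*In particular, $X_e$ is SRC for some $e$ with $p^e\le\delta^n/\deg X$.*

*Proof.* Let $W$ be a component of free curves of degree $\delta$ that joins two general points. The finite morphism $\rho_i:X_i\to X^{(i)}$ has degree $\prod_{j<i}p^{n-r(X_j)}$.

The maps $X\to X_j$ are homeomorphisms. By (F2), the image of a general $f\in W$ avoids, for each $j<i$, the subset of $X_j^{\rm sm}$ where the foliation is not a subbundle. Applying Lemma 2.1 repeatedly gives a free curve $f_i$ in $X_i$ with $\rho_if_i=f^{(i)}$. These curves join two general points of $X_i$.

Let $V$ be the normalization of the projective closure of $X^{(i)}$ in the function field of $X_i$. It contains $X_i^{\rm sm}$ as an open subset. The pullback $H$ of $\mathcal O(1)$ to $V$ is ample, and
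$$H^n=\deg\rho_i\cdot\deg X,\qquad \deg f_i^*H=\delta.$$

Fix a general smooth point $y\in V$. Vanishing to order greater than $t\delta$ at $y$ imposes at most $\binom{t\delta+n}{n}$ conditions. If $H^n>\delta^n$, then for $t\gg0$ some nonzero section of $tH$ vanishes to that order. It then vanishes on every curve $f_i$ through $y$. These curves sweep out a dense subset, which is a contradiction. So $H^n\le\delta^n$, as claimed.

Each $X_j$ that is not SRC contributes a factor of at least $p$ to the product. This gives the last assertion. ∎

### Proof of part 1

We may assume that $X$ is smooth, of dimension $n$.

**A largest family.** For a component $W$ of the space of free curves, let $\Gamma_W\subset X\times X$ be the closure of the image of $(\mathrm{ev}_0,\mathrm{ev}_\infty)$. It is irreducible and symmetric. It contains $f(\mathbb P^1)\times f(\mathbb P^1)$ for every $f\in W$, and hence contains the diagonal.

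Given components $W$ and $W'$, choose a component $V$ of $\{(f,g)\in W\times W':f(\infty)=g(0)\}$. By (F1), $V$ exists and dominates both factors. By (F3), for each $(f,g)\in V$ there is a component $W''$ such that $\Gamma_{W''}$ contains all pairs of points of $f(\mathbb P^1)\cup g(\mathbb P^1)$. Only finitely many components have the relevant degree, so one $W''$ works for a dense subset of $V$. Then $\Gamma_{W''}\supset\Gamma_W\cup\Gamma_{W'}$.

Now fix $W$ such that $\Gamma=\Gamma_W$ has maximal dimension, say $n+m$. Then $m\ge1$, and $\Gamma$ contains every $\Gamma_{W'}$. In particular,
$$(f(0),g(\infty))\in\Gamma\quad\text{whenever $f,g$ are free and }f(\infty)=g(0).\tag{2}$$

Let $s,t:k(X)\to k(W)$ be the pullbacks by $\mathrm{ev}_0$ and $\mathrm{ev}_\infty$, and put
$$K=\{\alpha\in k(X):s(\alpha)=t(\alpha)\}.$$
This is the field of functions constant on a general member of $W$. Since $\Gamma$ contains every $\Gamma_{W'}$, it is the field in the statement.

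**The transcendence degree of $K$ is $n-m$.** For general $x$, the fibre $\Gamma_x$ has dimension $m$ and is the closure of $\{g(\infty):g\in W,\ g(0)=x\}$. By (2) and symmetry, $\Gamma_{f(0)}=\Gamma_{f(\infty)}$ as sets, for general $f\in W$.

There is a rational map $\eta$ on $X$ such that, for $x,y$ in a dense open set, $\eta(x)=\eta(y)$ if and only if $\Gamma_x=\Gamma_y$ as sets. To construct it, pull back the projective closure of the family $\Gamma\to X$ by a high power of Frobenius and take the reduced structure. The resulting family is generically flat with geometrically reduced fibres. Let $\eta$ be the appropriate Frobenius twist of its map to the Hilbert scheme.

Functions pulled back by $\eta$ lie in $K$. Since $y\in\Gamma_y$, the general fibre of $\eta$ has dimension at most $m$. Hence $\operatorname{trdeg}K\ge n-m$. Conversely, if $Z$ is a model of $K$, then $\Gamma$ is generically contained in $X\times_ZX$. This gives $m\le n-\operatorname{trdeg}K$.

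**The extension $k(X)/K$ is regular.** A function algebraic over $K$ is constant on a general member of $W$. So $K$ is algebraically closed in $k(X)$.

For separability we use Mac Lane's criterion. Suppose that $\alpha_1,\dots,\alpha_l\in K$ are linearly independent over $K^p$ but dependent over $k(X)^p$, with $l$ minimal. Write $\alpha_1=\sum_{i\ge2}c_i^p\alpha_i$ with $c_i\in k(X)$. Then
$$\sum_{i\ge2}\bigl(s(c_i)-t(c_i)\bigr)^p\,s(\alpha_i)=0.$$
The extension $s$ is separable by (F1), so $s(\alpha_2),\dots,s(\alpha_l)$ are independent over $k(W)^p$. Thus every $c_i$ lies in $K$, a contradiction. Hence $F$ is a variety of dimension $m$.

**The fibre is FRC.** Take $Z$ smooth and affine. The map $\mathbb P^1\times W\to X\dashrightarrow Z$ factors through a separable dominant map $W\dashrightarrow Z$. Shrink $W$ so that this is a smooth morphism. By descent along the smooth map $\mathbb P^1\times W\to X$, the map $\varphi$ is defined and smooth on its image.

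For $f\in W$, the bundle $f^*T_{X^\circ/Z}$ is the kernel of a surjection from $f^*T_X$ to a trivial bundle, so it is globally generated. Thus $W\times_Z\bar K$ parametrizes free curves in $F$. Its image in $F\times F$ has dimension $(n+m)-(n-m)=2m$, so $F$ is FRC.

Finally, $Z$ is a point if and only if $\Gamma=X\times X$, that is, if and only if $X$ is FRC. ∎

### Proof of part 2

Let $F_0$ be the generic fibre of $\varphi$, a variety over $K$. By Lemma 2.2, its quotient sequence $F_0\to F_1\to\cdots$ is defined over $K$. By Proposition 3.1 over $\bar K$, some $F_e$ with $p^e\le\delta^m/\deg F$ is SRC.

Define $Y$, on the topological space of $X$, by $\mathcal O_Y=\mathcal O_X\cap K(F_e)$. Since $\mathcal O_X^{p^e}\subset\mathcal O_Y\subset\mathcal O_X$, this is a variety finite over $X^{(e)}$. The map $\pi:X\to Y$ is finite and purely inseparable of height at most $e$.

Since $K\subset K(F_e)$, the map $\varphi$ factors through $\pi(X^\circ)$. The generic fibre of $\pi(X^\circ)\to Z$ is $F_e$, by Lemma 2.2. If $\mathcal O_{X,x}$ is integrally closed, then so is $\mathcal O_{X,x}\cap K(F_e)$. This gives the last assertion. ∎

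### Proof of part 3

Put $q=p^a$, and let $\mu_q$ act on $\mathbb P^n$ with weights $(0,0,1,\dots,1)$. The action is free on an open set $U$ whose complement $\mathbb P^1\sqcup\mathbb P^{n-2}$ has codimension two.

The quotient $X=\mathbb P^n/\mu_q$ is normal. The invariant monomials of degree $q$ embed it as the join of the $q$-th Veronese embeddings of $\mathbb P^1$ and $\mathbb P^{n-2}$. So $\deg X=q^{n-1}$.

The map $\nu:U\to V=U/\mu_q$ is a torsor. Hence $V$ is smooth, and there is an exact sequence
$$0\to\mathcal O_U\to T_U\to\nu^*T_V\to\mathcal O_U\to0.$$
Lines in $U$ therefore map to free curves of degree $\delta=q$. So $X$ is FRC and $\delta^n/\deg X=q$. Since $\mathcal O(U)^*=k^*$, the standard character of $\mu_q$ defines a line bundle $L$ on $V$ of order exactly $q$.

Let $\pi:X\to Y$ be finite and purely inseparable of height $b$, with $Y$ SRC. We may replace $Y$ by its normalization. The $b$-th power of the absolute Frobenius of $X$ then factors as $g\circ\pi$, for a morphism of schemes $g:Y\to X$.

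Let $Y'$ be the smooth locus of $\pi(V)$. Its complement in $Y$ has codimension at least two, so $Y'$ contains a very free curve by (F2). Deformations of this curve cover a dense set, so $H^0(Y',\Omega^1)=0$.

It follows that $\operatorname{Pic}Y'$ has no $p$-torsion. Indeed, suppose that transition functions satisfy $g_{ij}^p=u_i/u_j$ for units $u_i$. The forms $d\log u_i$ glue, so they vanish. Then $u_i=v_i^p$ and $g_{ij}=v_i/v_j$.

Thus $g^*L$ is trivial on $Y'$. So $L^{p^b}=\pi^*g^*L$ is trivial on $V$ outside codimension two, hence on $V$. Therefore $b\ge a$. ∎

## 4. Proof of Theorem B

As in [GHS] and [dJS], we deform a multisection until a section splits off. Those proofs make the deformation problem unobstructed, using very free curves. Here we only show that the multisection deforms over a subvariety of *bounded codimension* in an arbitrarily large linear system. As in Tsen's theorem, an intersection in projective space then finishes the proof.

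Put $n=\dim X$.

**Lemma 4.1.** *Let $X$ satisfy* (E) *over an algebraically closed field. There is a dense open $U\subset X^{\rm sm}$ with the following property. For any $d\ge1$, any distinct $u_1,\dots,u_d\in\mathbb P^1$ and any $x_1,\dots,x_d\in U$, there is a map $f:\mathbb P^1\to X^{\rm sm}$ with $f(u_j)=x_j$ and*
$$\dim_f\operatorname{Hom}(\mathbb P^1,X;\,u_j\mapsto x_j)\le\chi(f)-nd.$$

*Proof.* Choose a dense open $M^\circ\subset M$ that meets no other component, and on which all fibres of $(\mathrm{ev}_0,\mathrm{ev}_\infty)$ have dimension $\dim M-2n$. Its image contains a dense open $\Omega\subset X\times X$. Put $U=\mathrm{pr}_2(\Omega)$.

Given the $x_j$, irreducibility of $X$ gives a point $y$ with $(y,x_j)\in\Omega$ for all $j$. Choose $g_j\in M^\circ$ with $g_j(0)=y$ and $g_j(\infty)=x_j$.

Let $S\to\mathbb A^1$ be the blow-up of $\mathbb P^1\times\mathbb A^1$ at the points $(u_j,0)$, and let $\sigma_j$ be the strict transform of $\{u_j\}\times\mathbb A^1$. The fibre $S_0$ is a comb with $d$ teeth. Define $f_0:S_0\to X^{\rm sm}$ to be constant with value $y$ on the handle. On the $j$-th tooth let it be $g_j$, with $0$ at the node and $\infty$ at $\sigma_j$.

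Let $\mathcal M\to\mathbb A^1$ be the relative scheme of maps from the fibres of $S$ to $X^{\rm sm}$ that send each $\sigma_j$ to $x_j$. Put
$$\varepsilon=\chi\Bigl(S_0,f_0^*T_X\bigl(-\textstyle\sum\sigma_j\bigr)\Bigr)=n+d(\dim M-2n).$$
The standard deformation estimate [Ko, II.1.7] gives $\dim_{f_0}\mathcal M\ge\varepsilon+1$.

A point of the fibre $\mathcal M_0$ near $f_0$ has degree zero on the handle, so it is constant there. Its teeth lie in $M^\circ$. Hence $\dim_{f_0}\mathcal M_0\le n+d(\dim M-2n)=\varepsilon$.

So some component of $\mathcal M$ through $f_0$ dominates $\mathbb A^1$. By upper semicontinuity of fibre dimension, it has a point $f$ over some $t\ne0$ with $\dim_f\mathcal M_t\le\varepsilon=\chi(f)-nd$. ∎

Now let $K=k(B)$, with $B$ a smooth projective curve, and let $X\subset\mathbb P^N_K$ satisfy (E).

**Step 1: a multisection.** Shrink the open set $U\subset X_{\bar K}$ of Lemma 4.1 so that it is defined over $K$. As $U$ is smooth, it has a closed point $x$ whose residue field $K(u)$ is separable over $K$, say of degree $d$.

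Let $C\subset B\times\mathbb P^1$ be the closure of the closed point of $\mathbb A^1_K$ defined by $u$. It is an integral curve, finite and generically étale of degree $d$ over $B$. Write $\mathcal O(C)=A\boxtimes\mathcal O(d)$, with $A$ a line bundle on $B$.

Choose a standard affine chart of $\mathbb P^N_K$ containing $x$. Rescale its coordinates by an element of $K^*$ that vanishes to high order at the images of the singular points of $C$. The coordinates of $x$ are then regular at those singular points.

Let $\mathcal X$ be the closure of $X$ in $B\times\mathbb P^N$, in the new coordinates. Then $x$ extends to a $B$-morphism $\xi:C\to\mathcal X$. Using the cotangent complex $\mathbb L_{\mathcal X/B}$, put
$$\mathcal T^i=\mathcal Ext^i_C(L\xi^*\mathbb L_{\mathcal X/B},\mathcal O_C),\qquad i=0,1.$$
These sheaves are coherent. The sheaf $\mathcal T^1$ has finite length, because $\xi$ maps generically into the smooth locus of $\mathcal X/B$. Set
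$$c=h^1(C,\mathcal T^0)+\operatorname{length}\mathcal T^1.$$
The data $C,\mathcal X,\xi$ and the integer $c$ are fixed from now on.

**Step 2: vertical curves.** Apply Lemma 4.1 to the $d$ conjugates of $(u,x)$ over $\bar K$. The resulting map is defined over a finite extension of $K$, so it spreads out over a curve dominating $B$. By upper semicontinuity of fibre dimension, the following hold for all but finitely many $b\in B(k)$.

* The line $\ell_b=\{b\}\times\mathbb P^1$ meets $C$ transversally in $d$ points.
* There is a map $f_b:\ell_b\to\mathcal X_b$, with image in the smooth locus of $\mathcal X/B$, that agrees with $\xi$ at these points.
* The scheme of maps $\ell_b\to\mathcal X_b$ with these $d$ values has dimension at most $\varepsilon_b:=\chi\bigl(f_b^*T_{\mathcal X/B}(-d)\bigr)$ at $f_b$.

Choose distinct such points $b_1,\dots,b_s$, with $s$ so large that
$$\dim|A(b_1+\dots+b_s)|\ge c.\tag{3}$$
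Put $C_0=C+\sum_i\ell_{b_i}$. The maps $\xi$ and $f_{b_i}$ glue to a $B$-morphism $\xi_0:C_0\to\mathcal X$.

Let $P=|C_0|$ be the complete linear system on $B\times\mathbb P^1$, with members $C_\lambda$. Let $\mathcal H\to P$ be the relative Hom scheme with fibres $\mathcal H_\lambda=\operatorname{Hom}_B(C_\lambda,\mathcal X)$.

**Step 3: the image of $\mathcal H$ has codimension at most $c$.** Put
$$E^i=\operatorname{Ext}^i(L\xi_0^*\mathbb L_{\mathcal X/B},\mathcal O_{C_0}).$$
For a small extension of Artinian $\mathcal O_{P,0}$-algebras with kernel $J$, the obstruction to extending a deformation of $\xi_0$ lies in $E^1\otimes J$. When it vanishes, the extensions form a torsor under $E^0\otimes J$ [Il, III.2.2.4].

Thus $\widehat{\mathcal O}_{\mathcal H,\xi_0}$ is cut out by at most $\dim E^1$ equations in a power series ring in $\dim E^0$ variables over $\widehat{\mathcal O}_{P,0}$. So
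$$\dim_{\xi_0}\mathcal H\ge\dim P+\dim E^0-\dim E^1.$$

Let $\mathcal T_0^i$ be the sheaves on $C_0$ defined from $\xi_0$ as in Step 1. The lines map into the smooth locus of $\mathcal X/B$. Hence $\mathcal T^1_0=\mathcal T^1$, and there is an exact sequence
$$0\to\bigoplus_i f_{b_i}^*T_{\mathcal X/B}(-d)\to\mathcal T_0^0\to\mathcal T^0\to0.$$
The local-to-global spectral sequence gives $\dim E^0=h^0(\mathcal T^0_0)$ and $\dim E^1\le h^1(\mathcal T^0_0)+\operatorname{length}\mathcal T^1$. Therefore
$$\dim_{\xi_0}\mathcal H\ge\dim P+h^0(\mathcal T^0)+\sum_i\varepsilon_{b_i}-c.\tag{4}$$

Next consider the restriction map $\mathcal H_0\to\operatorname{Hom}_B(C,\mathcal X)$. The target has tangent space $H^0(\mathcal T^0)$ at $\xi$. The fibre over $\xi$ is the product of the schemes in Step 2. Hence
$$\dim_{\xi_0}\mathcal H_0\le h^0(\mathcal T^0)+\sum_i\varepsilon_{b_i}.\tag{5}$$

Let $\mathcal H'$ be a component of $\mathcal H$ of largest dimension through $\xi_0$, and let $P'\subset P$ be the closure of its image. Subtracting (5) from (4) gives
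$$\dim P'\ge\dim P-c.$$

**Step 4: splitting off a section.** Fix distinct points $v_1,\dots,v_d\in\mathbb P^1(k)$. The divisors
$$\Delta\times\mathbb P^1+\sum_{j=1}^d B\times\{v_j\},\qquad \Delta\in|A(b_1+\dots+b_s)|,$$
form a linear subspace of $P$. By (3) it has dimension at least $c$, so it meets $P'$ in a $k$-point $\lambda$. The curve $C_\lambda$ contains $B\times\{v_1\}$ with multiplicity one.

Since $\mathcal H'$ dominates $P'$, there are a discrete valuation ring $R\supset k$ with residue field $k$ and a map $\operatorname{Spec}R\to P'$, such that the closed point maps to $\lambda$ and the generic point lifts to $\mathcal H'$.

Let $C_R$ be the pulled-back family of curves. Let $\mathcal O$ be its local ring at the generic point of $B\times\{v_1\}\subset C_\lambda$. This ring is flat over $R$, and its quotient by a uniformizer of $R$ is the field $K$. So $\mathcal O$ is a discrete valuation ring. Projection to $B$ makes it a $K$-algebra with residue field $K$.

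The lift to $\mathcal H'$ gives a $K$-morphism $\operatorname{Spec}\operatorname{Frac}\mathcal O\to X$. Since $X$ is proper, it extends over $\operatorname{Spec}\mathcal O$. The closed point gives a $K$-point of $X$. In a proper family over a smooth curve, this point extends to a section. ∎

## 5. Proof of Corollary C

The first lemma is Kollár's twisting argument, used in [Sh] for cyclic groups.

**Lemma 5.1.** *A nontrivial finite group scheme cannot act freely on a projective $k$-variety $X$ satisfying* (E).

*Proof.* Such a group scheme contains a subgroup $G$ isomorphic to $\mu_p$, to $\alpha_p$, or to $\mathbb Z/\ell$ with $\ell$ prime. Each of these acts generically freely on $\mathbb P^1$, by scalings or translations, and fixes $\infty$.

Put $K=k(\mathbb P^1/G)$, and twist $X_K$ by the $G$-torsor $\operatorname{Spec}k(\mathbb P^1)\to\operatorname{Spec}K$. The twist is projective and is isomorphic to $X_{\bar K}$ over $\bar K$. By Theorem B it has a $K$-point.

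This point is a $G$-equivariant rational map $\mathbb P^1\dashrightarrow X$. It extends to an equivariant morphism, and the image of $\infty$ is fixed by $G$. ∎

Now let $X$ be normal, projective and FRC, and let $E\to X$ be a torsor under a finite group scheme $G$. Fix a component $W$ of free curves joining two general points.

Choose $G_0\subset G$ of minimal order such that $E$ has a $G_0$-subtorsor $E_0$ over some open $U\subset X^{\rm sm}$ containing a member of $W$. We may shrink $W$ to any dense open set of curves lying in $U$, and replace $U$ by the image of $\mathbb P^1\times W$.

Torsors under finite group schemes over $\mathbb P^1_k$ are trivial [No]. Apply cohomology and base change to the structure algebra of the pullback of $E_0$ to $\mathbb P^1\times W$. It shows that this pullback is $\mathbb P^1\times W'$ for a $G_0$-torsor $W'\to W$. We obtain a smooth, surjective, equivariant map
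$$e:\mathbb P^1\times W'\to E_0.$$

**The scheme $E_0$ is integral.** Let $E'\subset E_0$ be an irreducible component with its reduced structure. Since $e$ is smooth, $e^{-1}(E')$ is a reduced union of components. So it equals $\mathbb P^1\times W''$ for a closed subscheme $W''\subset W'$.

After shrinking $W$, we may assume that $W''\to W$ is flat. Then $E'\to U$ is flat, and we get an equivariant morphism
$$\gamma:E_0\to\operatorname{Hilb}(G_0),\qquad y\mapsto\{g\in G_0:yg\in E'\}.$$
The composite $\gamma\circ e$ factors through $W'$.

Fix $y\in E_0(k)$ above a general point of $U$. Let $W'_y$ be the fibre of $e(0,\cdot)$ over $y$, which is smooth by (F1). The composite of $e(\infty,\cdot):W'_y\to E_0$ with $\gamma$ is constant, with value $\gamma(y)$.

The induced map $W'_y\to U$ is dominant, hence schematically dominant. So is its flat base change $W'_y\times G_0\to E_0$. Therefore $\gamma$ factors through the orbit of $\gamma(y)$, and $\gamma^{-1}(\gamma(y))$ is a subtorsor under the stabilizer of $\gamma(y)$.

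By minimality, this stabilizer is $G_0$. Thus $\gamma(y)$ is a nonempty translation-invariant closed subscheme of $G_0$, so it is all of $G_0$. Hence $E'$ and $E_0$ have the same degree over $U$, and $E'=E_0$.

**Conclusion.** As $E_0$ is reduced, so is $W'$. After shrinking $W$, we may assume that $W'$ is smooth, and then $E_0$ is smooth. Since $e$ is smooth, the curves parametrized by $W'$ are free. They join two general points of $E_0$, because $E_0$ is irreducible and finite over $U$.

The closure $\bar E_0\subset E$ is therefore a projective FRC variety on which $G_0$ acts freely. It need not be normal, but Lemma 5.1 does not require normality. So $G_0$ is trivial. Then $\bar E_0\to X$ is finite and birational, hence an isomorphism because $X$ is normal. Thus $E$ is trivial.

Taking $G=\mu_l$ for all $l\geq 1$ shows that $\operatorname{Pic}X$ is torsion-free. Taking $G=\alpha_p$ and $G=\mathbb Z/p$ shows that Frobenius acts injectively on $H^1(X,\mathcal O_X)$, with no nonzero fixed vector. An injective $p$-linear endomorphism of a finite-dimensional $k$-vector space has a basis of fixed vectors. Hence $H^1(X,\mathcal O_X)=0$. ∎

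**Remark.** Condition (E) in Theorem B cannot be weakened to rational connectedness. For $p\equiv-1\pmod5$, the Fermat quintic surface is unirational [Shi] and carries a free action of $\mathbb Z/5$. Its twist, constructed as in Lemma 5.1, has no rational point.
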